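\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\D}{\mathcal{D}^{1,2}(\RN)}
\newcommand{\Ck}{\mathcal{C}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy potential and critical exponent: a short proof]
{A short proof of existence and multiplicity for an equation with Hardy
potential and critical Sobolev exponent in $\RN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the problem
\[
-\Delta u=\frac{A+h(x)}{|x|^2}\,u+k(x)u^{2^*-1},\qquad u>0,\quad u\in\D,
\]
Abdellaoui, Felli and Peral proved an existence theorem when $k\equiv1$ and
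two multiplicity theorems when $h\equiv0$. We obtain the three results by
one short argument, which uses neither the concentration-compactness lemma,
nor the Brezis--Lieb lemma, nor the compactness theorem for minimizing
sequences of the Sobolev inequality.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\dfrac{A+h(x)}{|x|^2}\,u+k(x)u^{p-1}\quad\text{in }\RN,\\[4pt]
u>0,\quad u\in\D,
\end{cases}
\end{equation}
with $N\ge3$, $p=2^*=\frac{2N}{N-2}$, and bounded continuous coefficients
$h$ and $k\ge0$. The space $\D$ is the completion of $C_0^\infty(\RN)$ in
the norm $\|\nabla u\|_2$. Integrals are over $\RN$, and $h(\infty)$,
$k(\infty)$ denote upper limits as $|x|\to\infty$.

Constant coefficients were treated by Terracini \cite{Te}. Existence results
for variable $k$ are due to Felli and Schneider \cite{FS} and to Smets
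\cite{Sm}. Abdellaoui, Felli and Peral \cite{AFP} found a solution for
$k\equiv1$ under an integral condition on $h$ (their Theorem 2.5). For
$h\equiv0$ and small $A>0$, they obtained a solution concentrating at each
maximum point of $k$ when these are finitely many (Theorem 3.13), and in
general they bounded the number of solutions from below by a category of the
maximum set (Theorem 4.5). See \cite{AFP2} for the $p$-Laplacian.

The proofs in \cite{AFP} rest on two results of Lions \cite{Li}. His
decomposition of limit measures into atoms gives the Palais--Smale
condition, after a separate study of the origin, of infinity and of the
other points. His compactness theorem for minimizing sequences of the
Sobolev inequality, whose proof has been shortened by Dietze and Nam
\cite{DN}, locates the functions of low energy. Each of the three theorems
then has its own variational scheme and its own proof of positivity.

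We use neither of these two results. The Palais--Smale condition comes from
H\"older's inequality. To locate the functions of low energy, we observe
that their weak limit as $A\to0$ is nonnegative, superharmonic and compactly
supported, hence zero. One constraint serves for all three theorems, and its
critical points are automatically positive. Apart from basic measure theory
and functional analysis, we take for granted the inequalities of Hardy and
Sobolev, Rellich's theorem, the strong maximum principle, Ekeland's
principle and the Lusternik--Schnirelman theorem.

Several ideas are borrowed. The absorption in Lemma \ref{ps} is of a kind
familiar from the Yamabe problem. The partition of unity in Lemma
\ref{split} is the IMS localization, also used in \cite{DN}. The last
paragraph of the proof of Lemma \ref{conc} is the elementary equality case
of Lions' reverse H\"older inequality \cite{Li}. The test functions are
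those of \cite{AFP}, after Brezis and Nirenberg \cite{BN}. The comparison of
categories through a barycentre is the method of Benci and Cerami \cite{BC};
it is used in \cite{AFP} following Musina.

The note is arranged as follows. Section 2 contains the variational argument
and the existence result, Theorem \ref{thm:h}. In Section 3 we take
$h\equiv0$ and prove Theorem \ref{thm:finite}, on finitely many maximum
points. The category estimate is Theorem \ref{thm:cat} in Section 4.

\section{Perturbing the linear term}

We recall the inequalities of Hardy and Sobolev,
\[
\Lambda_N\int\frac{u^2}{|x|^2}\le\|\nabla u\|_2^2,\qquad
S\|u\|_p^2\le\|\nabla u\|_2^2\qquad(u\in\D).
\]
Here $\Lambda_N=(N-2)^2/4$ and, by \cite{Au,Ta}, $S=\|\nabla U\|_2^2$, where
$U(y)=c_N(1+|y|^2)^{-(N-2)/2}$ and $c_N>0$ is chosen so that $\|U\|_p=1$.

\subsection{A local Palais--Smale condition}
In this subsection $k\ge0$ is any bounded continuous function, and
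\begin{equation}\label{hyp}
A+h(0)>0,\qquad A+\sup h<\Lambda_N .
\end{equation}
These conditions follow from (h0)--(h2) of \cite{AFP}. By Hardy's inequality,
\[
Q(u,v)=\int\nabla u\cdot\nabla v-\int\frac{A+h(x)}{|x|^2}\,uv
\]
is an equivalent scalar product on $\D$. Write $Q(u)=Q(u,u)$,
$u^\pm=\max\{\pm u,0\}$, and
\[
M=\Big\{u\in\D:\ \int k\,(u^+)^p=1\Big\}.
\]
The functional defining $M$ is $C^2$ and homogeneous of degree $p>2$, so $M$
is a closed $C^2$ hypersurface.

A critical point $u$ of $Q|_M$ satisfies
$Q(u,\varphi)=Q(u)\int k(u^+)^{p-1}\varphi$ for all $\varphi\in\D$. The
choice $\varphi=u^-$ gives $u\ge0$. Since $A+h(0)>0$, the potential
$(A+h)/|x|^2$ is bounded below, so $u>0$ by the strong maximum principle.
Thus
\begin{equation}\label{scale}
Q(u)^{(N-2)/4}\,u\quad\text{solves \eqref{P}.}
\end{equation}
Distinct critical points give distinct solutions, because a ray from the
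origin meets $M$ at most once.

We call $\sigma>0$ \emph{admissible} if
\begin{equation}\label{adm}
\sigma\Big(\int k|v_n|^p\Big)^{2/p}\le Q(v_n)+o(1)
\quad\text{whenever }v_n\wto0\text{ in }\D.
\end{equation}

\begin{Lemma}\label{ps}
If $\sigma$ is admissible, then $Q|_M$ satisfies the Palais--Smale condition
at every level $c<\sigma$.
\end{Lemma}

\begin{proof}
Let $u_n\in M$ and $t_n\in\R$ be such that $Q(u_n)\to c$ and
$Q(u_n,\cdot)-t_nk(u_n^+)^{p-1}\to0$ in the dual of $\D$. Then $(u_n)$ is
bounded, and testing with $u_n$ gives $t_n\to c\ge0$. Along a subsequence,
$u_n\to u$ weakly and a.e. Put $v_n=u_n-u$. The functions
$k(u_n^+)^{p-2}v_n$ are bounded in $L^{p/(p-1)}$ and tend to zero a.e.,
hence weakly, so $\int k(u_n^+)^{p-2}v_nu\to0$. By H\"older's inequality,
the constraint and \eqref{adm},
\begin{align*}
Q(v_n)&=Q(u_n,v_n)+o(1)=c\int k(u_n^+)^{p-2}u_nv_n+o(1)\\
&=c\int k(u_n^+)^{p-2}v_n^2+o(1)
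\le c\Big(\int k|v_n|^p\Big)^{2/p}+o(1)\le\frac c\sigma\,Q(v_n)+o(1).
\end{align*}
Hence $Q(v_n)\to0$.
\end{proof}

As usual, $\cat_ZK$ is the least number of closed subsets of $Z$, each
contractible in $Z$, that cover $K$.

\begin{Corollary}\label{crit}
Let $\sigma$ be admissible and $X=\{u\in M:Q(u)<\sigma\}$. Then
\begin{enumerate}
\item[(a)] each connected component of $X$ contains a critical point of $Q|_M$;
\item[(b)] for every compact $K\subset X$, there are at least $\cat_XK$
critical points in $X$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) A component $Y$ is open in $M$ and closed in $X$. Fix $d$ with
$\inf_YQ<d<\sigma$. Ekeland's principle \cite{Ek} on the complete set
$Y\cap\{Q\le d\}$ gives a Palais--Smale sequence at the level $\inf_YQ$. By
Lemma \ref{ps}, a subsequence converges to a critical point in this set.

(b) This is the Lusternik--Schnirelman theorem, valid for any $C^2$
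functional on a regular $C^2$ level set in a Hilbert space that is bounded
below and satisfies the Palais--Smale condition at all levels below
$\sigma$. See \cite{Pa} or \cite[Chapter 5]{Wi}; one applies it to a
sublevel set $\{Q\le d\}\supset K$ with $d<\sigma$.
\end{proof}

\subsection{Existence}
Let $k\equiv1$, $H=\max\{h(0),h(\infty)\}$, and
\begin{equation}\label{SH}
\overline S=\inf_{u\ne0}\ \|u\|_p^{-2}
\Big(\int|\nabla u|^2-(A+H)\int\frac{u^2}{|x|^2}\Big)>0.
\end{equation}
The minimizers are known explicitly \cite{Te} and are denoted by $w_\mu$ in
\cite{AFP}. Their form plays no role here.

\begin{Theorem}\label{thm:h}
Assume $k\equiv1$ and \eqref{hyp}. If some minimizer $w$ of \eqref{SH}
satisfies $\int(h-H)w^2|x|^{-2}>0$, then \eqref{P} has a solution.
\end{Theorem}

\begin{proof}
Let $v_n\wto0$. For each $\varepsilon>0$ we have $h\le H+\varepsilon$
outside a compact subset of $\RN\setminus\{0\}$. Rellich's theorem on this
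set and Hardy's inequality off it give
$\limsup\int(h-H)v_n^2|x|^{-2}\le0$. Hence
$Q(v_n)\ge\overline S\|v_n\|_p^2+o(1)$, that is, $\overline S$ is
admissible. By hypothesis $Q<\overline S$ at the point $|w|/\|w\|_p$ of $M$,
so Corollary \ref{crit}(a) applies.
\end{proof}

\section{Perturbing the nonlinear term: several positive solutions}

From now on $h\equiv0$ and $A=\lambda\in(0,\Lambda_N)$, so the problem is
\begin{equation}\label{Pl}
-\Delta u=\frac{\lambda}{|x|^2}\,u+k(x)u^{p-1},\qquad u>0,\quad u\in\D.
\end{equation}
We assume throughout that
\begin{itemize}
\item[(K0)] $k\ge0$ is bounded and continuous, and
$\max\{k(0),k(\infty)\}<\|k\|_\infty$.
\end{itemize}
Then $\Ck=\{x:k(x)=\|k\|_\infty\}$ is compact and nonempty. Put
$\Ck_\delta=\{x:\dist(x,\Ck)\le\delta\}$. If $u$ solves \eqref{Pl} with
coefficient $k/\|k\|_\infty$, then $\|k\|_\infty^{-(N-2)/4}u$ solves it with
coefficient $k$. So, except in the statements of the theorems, we take
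$\|k\|_\infty=1$. We write $Q_\lambda$ for $Q$ and set
\[
X_\lambda=\{u\in M:\ Q_\lambda(u)<S\}.
\]

\subsection{Compactness and concentration}
Let $v_n\wto0$, and let $g$ be smooth and constant outside a compact set. By
Rellich's theorem, $\nabla(gv_n)-g\nabla v_n\to0$ in $L^2$. The inequalities
of Sobolev and Hardy for $gv_n$ therefore read
\begin{equation}\label{loc}
S\|gv_n\|_p^2\le\int g^2|\nabla v_n|^2+o(1),\qquad
\Lambda_N\int\frac{g^2v_n^2}{|x|^2}\le\int g^2|\nabla v_n|^2+o(1).
\end{equation}

\begin{Lemma}\label{split}
For all small $\lambda>0$, the number $S$ is admissible for $Q_\lambda$.
\end{Lemma}

\begin{proof}
Fix $\alpha\in(0,\pi/2)$ with $\max\{k(0),k(\infty)\}<\cos^p\alpha$. The set
$\{k\ge\cos^p\alpha\}$ is compact and omits the origin. Take a smooth
$f:\RN\to[0,\alpha]$ that vanishes on this set and equals $\alpha$ near $0$
and near infinity. Then $k\le\cos^pf$. If
$\lambda\le\Lambda_N\sin^2\alpha$ and $v_n\wto0$, then \eqref{loc} and
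Rellich's theorem give
\begin{align*}
S\Big(\int k|v_n|^p\Big)^{2/p}&\le S\|v_n\cos f\|_p^2
 \le\int|\nabla v_n|^2\cos^2f+o(1),\\
\lambda\int\frac{v_n^2}{|x|^2}&\le\Lambda_N\int\frac{v_n^2\sin^2f}{|x|^2}+o(1)
 \le\int|\nabla v_n|^2\sin^2f+o(1).
\end{align*}
The sum of these two lines is \eqref{adm} with $\sigma=S$.
\end{proof}

For measures, $\wto$ denotes convergence against bounded continuous
functions.

\begin{Lemma}\label{conc}
Let $\lambda_n\to0$ and $u_n\in X_{\lambda_n}$. Then
$Q_{\lambda_n}(u_n)\to S$, and there is $a\in\Ck$ such that, along a
subsequence,
\[
|u_n|^p\wto\delta_a,\qquad|\nabla u_n|^2\wto S\delta_a.
\]
\end{Lemma}

\begin{proof}
Since $k\le1$, we have $\|u_n^+\|_p\ge1$, and so
\[
S\le S\|u_n\|_p^2\le\|\nabla u_n\|_2^2
\le\frac{Q_{\lambda_n}(u_n)}{1-\lambda_n/\Lambda_N}
<\frac S{1-\lambda_n/\Lambda_N}.
\]
All these terms tend to $S$. In particular,
\[
\int(u_n^-)^p+\int(1-k)(u_n^+)^p=\|u_n\|_p^p-1\to0.
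\]
By (K0), $1-k$ has a positive lower bound outside each $\Ck_\delta$. Hence,
along a subsequence, $|u_n|^p\wto\nu$, a probability measure on $\Ck$, and
$u_n\wto u$ in $\D$, where $u\ge0$ and $u=0$ a.e.\ outside $\Ck$.

We claim that $u=0$. For $0\le\varphi\in C_0^\infty(\RN)$ and $t>0$ we have
$\|u_n+t\varphi\|_p\ge\|u_n^+\|_p\ge1$. By Sobolev's inequality,
\[
S\le\lim_{n\to\infty}\|\nabla(u_n+t\varphi)\|_2^2
=S-2t\int u\,\Delta\varphi+t^2\|\nabla\varphi\|_2^2 .
\]
Letting $t\to0$ we find $\int u\,\Delta\varphi\le0$. If $\varphi=|x|^2$ near
$\Ck$, this says $2N\int u\le0$, which proves the claim.

Along a further subsequence, $S^{-1}|\nabla u_n|^2$ converges, against
compactly supported continuous functions, to a measure $m$ of mass at most
$1$. Since $u_n\wto0$, H\"older's inequality and \eqref{loc} give
\[
\int g^2\,d\nu\le\Big(\int|g|^p\,d\nu\Big)^{2/p}\le\int g^2\,dm
\qquad\text{for all }g\in C_0^\infty(\RN).
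\]
Thus $\nu\le m$, and comparison of the masses gives $m=\nu$. No mass is lost
at infinity, so $|\nabla u_n|^2\wto S\nu$. Moreover, equality holds in
H\"older's inequality, so every $|g|$ is constant on the support of $\nu$.
This support is therefore a single point.
\end{proof}

\subsection{Multiplicity}
We now add a flatness condition:
\begin{itemize}
\item[(F)] $\|k\|_\infty-k(x)=o\big(\dist(x,\Ck)^2\big)$ as
$\dist(x,\Ck)\to0$.
\end{itemize}
It is weaker than hypothesis (K2) of \cite{AFP}, which requires
$k(a)-k(x)=o(|x-a|^\theta)$ for $a\in\Ck$, with $2<\theta<N$. When $\Ck$ is
infinite we understand (K2) uniformly in $a$, which is how it is used in
\cite{AFP}; see Remark \ref{unif}.

Fix a continuous, compactly supported $\xi:\RN\to\RN$ with $\xi(x)=x$ on
$\Ck$. The barycentre
\[
\beta(u)=\int\xi(x)|u|^p
\]
is continuous on $\D$.

\begin{Lemma}\label{maps}
Assume {\rm(K0)} and {\rm(F)}, and let $\delta>0$. For all small
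$\lambda>0$,
\begin{enumerate}
\item[(a)] $\beta(X_\lambda)\subset\Ck_\delta$;
\item[(b)] there is a continuous map $\Psi:\Ck\to X_\lambda$ with
$|\beta(\Psi(a))-a|\le\delta$ for all $a\in\Ck$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Otherwise there are $\lambda_n\to0$ and $u_n\in X_{\lambda_n}$ with
$\beta(u_n)\notin\Ck_\delta$. But by Lemma \ref{conc} a subsequence of
$\beta(u_n)$ tends to a point of $\Ck$.

(b) Fix $\lambda$. For $a\in\Ck$ and $0<\mu\le1$ let
$U_{a,\mu}(x)=\mu^{-(N-2)/2}U((x-a)/\mu)$. By (F), there is a bounded
nondecreasing function $\omega$ with $\omega(0+)=0$ such that
$1-k(a+z)\le\omega(|z|)|z|^2$ for all $a\in\Ck$ and $z\in\RN$. As $N\ge3$,
the function $|y|^2U^p$ is integrable, so by dominated convergence
\begin{equation}\label{loss}
0\le1-\int kU_{a,\mu}^p\le\mu^2\int\omega(\mu|y|)\,|y|^2U(y)^p\,dy=o(\mu^2)
\end{equation}
as $\mu\to0$, uniformly in $a$. On the other hand, with
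$R=\max_{a\in\Ck}|a|$,
\[
\int\frac{U_{a,\mu}^2}{|x|^2}=\mu^2\int\frac{U(y)^2}{|a+\mu y|^2}\,dy
\ge\mu^2\int\frac{U(y)^2}{(R+|y|)^2}\,dy=:c\mu^2,\qquad c>0.
\]
The map $\Psi(a)=\big(\int kU_{a,\mu}^p\big)^{-1/p}U_{a,\mu}$ is continuous
from $\Ck$ to $M$, and for small $\mu$
\[
\sup_{a\in\Ck}Q_\lambda(\Psi(a))\le\frac{S-c\lambda\mu^2}{1-o(\mu^2)}<S.
\]
Finally, $\beta(\Psi(a))=(1+o(1))\int\xi(a+\mu y)U(y)^p\,dy\to a$ uniformly
on $\Ck$ as $\mu\to0$, since $\xi$ is bounded and uniformly continuous. So
every sufficiently small $\mu$ will do.
\end{proof}

\begin{Theorem}\label{thm:finite}
Assume {\rm(K0)} and {\rm(F)}, and let $\Ck=\{a_1,\dots,a_\ell\}$ be finite.
For all small $\lambda>0$, problem \eqref{Pl} has $\ell$ distinct positive
solutions $u_{j,\lambda}$ such that, as $\lambda\to0$,
\[
|\nabla u_{j,\lambda}|^2\wto S^{N/2}\|k\|_\infty^{-(N-2)/2}\delta_{a_j},
\qquad
u_{j,\lambda}^{p}\wto S^{N/2}\|k\|_\infty^{-N/2}\delta_{a_j}.
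\]
\end{Theorem}

\begin{proof}
Choose $\delta$ so that the closed balls $B_j=\overline B_\delta(a_j)$ are
disjoint, and let $\lambda$ be small enough for Lemmas \ref{split} and
\ref{maps}. The component of $X_\lambda$ containing $\Psi(a_j)$ is mapped by
$\beta$ to a connected subset of $B_1\cup\dots\cup B_\ell$ that meets $B_j$,
hence into $B_j$. By Corollary \ref{crit}(a) this component contains a
critical point $v_{j,\lambda}$. These $\ell$ points are distinct, since
$\beta(v_{j,\lambda})\in B_j$.

For the same reason, when Lemma \ref{conc} is applied to any sequence
$v_{j,\lambda_n}$ with $\lambda_n\to0$, the point $a$ can only be $a_j$. So
$v_{j,\lambda}^p\wto\delta_{a_j}$,
$|\nabla v_{j,\lambda}|^2\wto S\delta_{a_j}$ and
$Q_\lambda(v_{j,\lambda})\to S$ as $\lambda\to0$. By \eqref{scale}, and on
undoing the normalization of $k$, the functions
\[
u_{j,\lambda}=\big(Q_\lambda(v_{j,\lambda})/\|k\|_\infty\big)^{(N-2)/4}
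\,v_{j,\lambda}
\]
are solutions with the stated limits.
\end{proof}

\section{The category estimate}

No further analysis is needed for an arbitrary maximum set. Hypothesis (K3)
of \cite{AFP} follows from (K0) and is omitted.

\begin{Theorem}\label{thm:cat}
Assume {\rm(K0)} and {\rm(F)}, and let $\delta>0$. For all small
$\lambda>0$, problem \eqref{Pl} has at least $\cat_{\Ck_\delta}\Ck$ positive
solutions.
\end{Theorem}

\begin{proof}
Let $\lambda$ be small enough for Lemmas \ref{split} and \ref{maps}. By
Corollary \ref{crit}(b) and \eqref{scale}, there are at least
$\cat_{X_\lambda}\Psi(\Ck)$ positive solutions.

Suppose that $\Psi(\Ck)$ is covered by closed subsets $F_1,\dots,F_r$ of
$X_\lambda$, and that $\eta_i:[0,1]\times F_i\to X_\lambda$ contracts $F_i$
to a point. The compact sets $\Psi^{-1}(F_i)$ cover $\Ck$. To contract
$\Psi^{-1}(F_i)$, first move each of its points $a$ along the segment to
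$\beta(\Psi(a))$, and then along the path
$t\mapsto\beta(\eta_i(t,\Psi(a)))$. Both motions stay in $\Ck_\delta$, by
parts (b) and (a) of Lemma \ref{maps} respectively. Hence
$\cat_{\Ck_\delta}\Ck\le\cat_{X_\lambda}\Psi(\Ck)$.
\end{proof}

\begin{Remark}\label{unif}
Condition (F) was used only to obtain
$\sup_{a\in\Ck}\int(1-k)U_{a,\mu}^p=o(\mu^2)$ in \eqref{loss}. Section 4 of
\cite{AFP} uses the stronger bound $O(\mu^\theta)$, with one scale $\mu$ for
all $a\in\Ck$. That bound does not follow from a merely pointwise (K2) when
$\Ck$ is infinite. For example, let $\Ck$ be a circle omitting the origin,
let $a_0\in\Ck$, and put
\[
1-k(x)=\min\big\{\tfrac12,\ |x-a_0|^N,\ e^{1/|x-a_0|}\dist(x,\Ck)^N\big\},
\qquad k(a_0)=1.
\]
Then (K2) holds at each point of $\Ck$. But if $a\in\Ck$ and
$|a-a_0|=(2N|\log\mu|)^{-1}$, then $1-k\ge c|\log\mu|^{-N}$ on a fixed
proportion of $B_\mu(a)$, so that
$\int(1-k)U_{a,\mu}^p\ge c'|\log\mu|^{-N}$. This is why we read (K2)
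uniformly. For finite $\Ck$ the two readings agree. If $k$ is $C^2$ near
$\Ck$, the pointwise condition already implies (F), because the gradient and
the Hessian of $k$ then vanish on $\Ck$.
\end{Remark}

\end{document}
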